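\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem*{thm}{Theorem}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eR}{\overline{\mathbb R}}
\newcommand{\pt}[1]{\langle #1\rangle}

\begin{document}

\title{Dispersion points in an explicit rational curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lipham's theorem that rational curves can contain completely metrizable plane sets which are connected and have a dispersion point, or are widely-connected. One formula defines both sets. The rational curves are explicit quotients of the Cantor set times an arc, so no compactification theorem is needed.
\end{abstract}

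\maketitle

\section{Introduction}

The fan of Knaster and Kuratowski \cite{kk} is a connected set with a dispersion point. Tymchatyn \cite{tym} showed that no rational continuum contains a copy of it, and Grispolakis asked whether the same holds for all connected sets with dispersion points \cite[Problem 79]{hpb}. Lipham settled the problem with the first of the following two examples.

\begin{thm}[{Lipham \cite[Examples 1 and 2]{lip}}]
The Cantor fan contains a connected $G_\delta$-set with a dispersion point, and the bucket-handle continuum contains a widely-connected $G_\delta$-set, such that both sets are rim-discrete and embed into rational continua.
\end{thm}

In particular, both are completely metrizable plane sets, the first biconnected and the second indecomposable.

The proof in \cite{lip} uses a recursively defined sequence of partial tilings to place disjoint copies of a staircase due to D\k{e}bski \cite{deb}. It obtains connectedness from a category argument and rim-discreteness from a case analysis. The rational continua then come from the Iliadis--Tymchatyn theorem on compactifications of rim-scattered spaces \cite{it}. The later explosion point example of Dijkstra and Lipham \cite{dl} rests on the same tilings and the same theorem.

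The proof below uses neither. Its idea is to start with the Cantor set times the irrationals, and to glue together the two points of each pair in a null-sequence of pairs. If the pairs straddle each rational level densely, then a bisection argument shows that no clopen set can cut a vertical line. To compactify, we restore the rational levels and shrink each of them to finitely many points.

Several ingredients are borrowed. Seen inside the fan, our rational levels are the rational translates of the closed graph of a D\k{e}bski-type function, and deleting such translates is the method of \cite[Section 6]{wide}. The passage from the fan to the bucket-handle follows \cite[Proposition 1]{wide}. Retaining a single point of a jump is an idea of \cite{lip}, as is shrinking a null-sequence of Cantor sets, which there produces Suslinian continua that are not rational. Our identifications along the rational levels also resemble those of Laakso \cite{laa}. The new step is to view each retained point as a glued pair, and to compactify from that description. Only the textbook facts recalled in Section 2 are assumed.

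\section{Preliminaries}

\subsection{Terminology}

A \textit{continuum} is a non-degenerate compact connected metrizable space. We call a space \textit{rational} if its open sets with countable boundary form a basis, and \textit{rim-discrete} if those with discrete boundary do. Let $X$ be connected and non-degenerate. A point $v\in X$ is a \textit{dispersion point} if it belongs to every non-degenerate connected subset of $X$. If every such subset is dense, then $X$ is \textit{widely-connected}. A countable family of sets is a \textit{null-sequence} if, for each $\varepsilon>0$, only finitely many members have diameter greater than $\varepsilon$. We write $\eR$ for the arc $[-\infty,\infty]$, with the metric $|\arctan s-\arctan t|$.

\subsection{Quotients}

We use two standard facts.
\begin{itemize}
\item[(Q1)] If $f$ is a continuous map between compact metrizable spaces and $A$ is a union of fibers of $f$, then $f\restriction A:A\to f[A]$ is closed, hence a quotient map.
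\item[(Q2)] If $T$ is compact and metrizable, then so is its quotient by any equivalence relation which is closed in $T\times T$.
\end{itemize}

\subsection{Two Cantor sets}

Let $D$ be the Cantor set of all decimals $x=0.x_1x_2\ldots$ with digits in $\{0,1,3\}$. A \textit{word} is a finite string $w$ of these digits, and $|w|$ is its length. The sets
$$D_w=\{x\in D:\text{the digits of $x$ begin with }w\}$$
form a clopen basis for $D$, and $D_w$ has diameter less than $10^{-|w|}$.

Reading the same digits in base $4$ defines a continuous map $\varphi(x)=\sum_i x_i4^{-i}$ on $D$. Its only non-degenerate fibers are the sets $\{a_w,b_w\}$, where
$$a_w=0.w0333\ldots\qquad\text{and}\qquad b_w=0.w1000\ldots.$$
Here $a_w<b_w$ are rational points of $D_w$, and different words give different fibers. The image $C=\varphi[D]$ is again a Cantor set: it is compact, has no isolated points, and for each $n$ is covered by $3^n$ intervals of length $4^{-n}$.

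\subsection{The Cantor fan and the bucket-handle}

If $K$ is either of these plane continua, then there is a continuous surjection $\kappa:C\times\eR\to K$ such that
\begin{itemize}
\item[(a)] $\kappa^{-1}\{\kappa(u)\}=\{u\}$ for every $u\in C\times\R$; and
\item[(b)] the compact set $\Delta=\kappa[C\times\{\pm\infty\}]$ is zero-dimensional.
\end{itemize}
We call the sets $\kappa[\{c\}\times\eR]$ the \textit{legs} of $K$. By (a) and (Q1), $\kappa$ maps $C\times\R$ homeomorphically onto $K\setminus\Delta$.

To exhibit $\kappa$, we may replace $C$ by the middle-thirds set and $\eR$ by $[0,1]$, and traverse each leg at constant speed. The legs of the \textit{Cantor fan} are the segments from the vertex $v=\pt{\frac12,0}$ to the points $\pt{c,1}$.

The \textit{bucket-handle} \cite[pp.~204--205]{kur} is the union of the upper semicircles centered at $\pt{\frac12,0}$ which end at the points $\pt{c,0}$, and, for $n\ge1$, the lower semicircles centered at $\pt{\frac52 3^{-n},0}$ which end at those $\pt{c,0}$ with $2\cdot3^{-n}\le c\le 3^{1-n}$. Its leg through $\pt{c,0}$ consists of two quarter-circles, running from the midpoint of the lower semicircle to the midpoint of the upper one. For $c=0$ the lower quarter-circle degenerates to the origin. Thus $\Delta$ consists of the origin and the midpoints. It lies on countably many vertical lines and contains no segment, which gives (b). We will use the classical fact that every proper subcontinuum of the bucket-handle is an arc.

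\section{Main examples}

Let $K$ be the Cantor fan or the bucket-handle. Put $T=D\times\eR$ and $E=D\times\{\pm\infty\}$.

Let $q_0,q_1,\ldots$ list the rationals so that each occurs infinitely often. For every word $w$ choose an irrational $y_w$ with
$$a_w+y_w<q_{|w|}<b_w+y_w,$$
and define the \textit{pair}
$$F_w=\{\pt{a_w,a_w+y_w},\pt{b_w,b_w+y_w}\}.$$
The pairs are disjoint and form a null-sequence. Let
$$Y=E\;\cup\;\big((D\setminus\Q)\times(\R\setminus\Q)\big)\;\cup\;\bigcup_w F_w.$$
Then $Y$ is dense in $T$ and misses $D\times\Q$. Our set is
$$X=h[Y],\qquad\text{where}\quad h(x,t)=\kappa(\varphi(x),t-x).$$

The map $h:T\to K$ is a continuous surjection which sends each vertical arc $\{x\}\times\eR$ onto a leg, and $h^{-1}[\Delta]=E$. For real $y$, its fiber over $\kappa(c,y)$ is $\{\pt{x,x+y}:\varphi(x)=c\}$. So each pair is a fiber of $h$, and so is each singleton in $(D\setminus\Q)\times\R$. It follows that $Y=h^{-1}[X]$.

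\begin{claim}
$X$ is a $G_\delta$-subset of $K$ and contains no arc.
\end{claim}

\begin{proof}
The set $T\setminus Y$ is the union of $D\times\Q$ and countably many lines $\{x\}\times\R$, each with at most one point removed. Hence $K\setminus X=h[T\setminus Y]$ is $\sigma$-compact.

By (b), each arc in $K$ has a subarc in $K\setminus\Delta\simeq C\times\R$. This subarc lies in a leg, so it contains a point $h(x,q)$ with $q\in\Q$. That point is not in $X$.
\end{proof}

\begin{claim}
Let $g:Y\to\{0,1\}$ be continuous and constant on each pair. Then $g$ is constant on $Y\cap(\{x\}\times\eR)$ for every $x\in D$.
\end{claim}

\begin{proof}
Consider boxes $U\times[s,t]$, where $U\subseteq D$ is non-empty and clopen, and $s<t$ belong to $\eR\setminus\Q$. Call such a box \textit{split} if
$$g=0\text{ on }Y\cap(U\times\{s\})\qquad\text{and}\qquad g=1\text{ on }Y\cap(U\times\{t\}).$$
Suppose the claim fails. After replacing $g$ by $1-g$ if necessary, continuity provides a split box.

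Given a split box $U\times[s,t]$ and $q\in\Q$, we find inside it a split box $U'\times[s',t']$ with $q\notin U'$ and $q\notin[s',t']$. First shrink $U$ so that $q\notin U$. This suffices unless $s<q<t$. In that case choose a word $w$ with $D_w\subseteq U$ and $q_{|w|}=q$, so long that
$$s<a_w+y_w<q<b_w+y_w<t.$$
If $g=1$ on $F_w$, take $U'\times[s,a_w+y_w]$, where $U'\subseteq U$ is a small clopen neighborhood of $a_w$. If $g=0$ on $F_w$, take $U'\times[b_w+y_w,t]$, where $U'\subseteq U$ is a small clopen neighborhood of $b_w$. In either case the new box is split, by continuity.

Applying this to $q_0,q_1,\ldots$ in turn, we obtain nested split boxes $U_n\times[s_n,t_n]$. Choose $x\in\bigcap_nU_n$; it is irrational. The interval $\bigcap_n[s_n,t_n]$ contains no rational, so it is a single point $t\in\eR\setminus\Q$. Now $\pt{x,s_n}$ and $\pt{x,t_n}$ are sequences in $Y$ converging to $\pt{x,t}\in Y$. But $g$ is $0$ on the first and $1$ on the second, a contradiction.
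\end{proof}

\begin{claim}
$X$ is connected.
\end{claim}

\begin{proof}
Let $f:X\to\{0,1\}$ be continuous. Claim 2, applied to $f\circ h\restriction Y$, shows that $f$ is constant on the part of $X$ in each leg. For $i=0,1$ put
$$C_i=\{c\in C:f(\kappa(c,-\infty))=i\}\qquad\text{and}\qquad K_i=\kappa[C_i\times\eR].$$
The sets $K_0$ and $K_1$ are compact and cover $K$, and $f=i$ on $X\cap K_i$. By (a) they can meet only in $\Delta\subseteq X$, so they are disjoint. Since $K$ is connected, one of them is empty. Thus $f$ is constant.
\end{proof}

\begin{example}
Let $K$ be the Cantor fan. A non-degenerate connected subset of $K\setminus\{v\}$ lies in one leg, and therefore contains an arc. By Claims 1 and 3, $X$ is a connected $G_\delta$-set with dispersion point $v$.
\end{example}

\begin{example}
Let $K$ be the bucket-handle. If a non-degenerate connected subset of $K$ is not dense, then its closure is an arc, and so the subset itself contains an arc. By Claims 1 and 3, $X$ is a widely-connected $G_\delta$-set.
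\end{example}

\section{Rational compactifications}

We continue to treat both examples at once. Let $r_0,r_1,\ldots$ list the rationals without repetition. The \textit{blocks}
$$B_w=D_w\times\{r_{|w|}\}$$
are compact, form a null-sequence, and partition $D\times\Q$. Define an equivalence relation $\sim$ on $T$ whose classes are the blocks, the pairs, the fibers of $h\restriction E$, and the remaining singletons.

This relation is closed. Indeed, suppose that $u_n\sim u'_n$, $u_n\to u$, and $u'_n\to u'\ne u$. Since the blocks and pairs form a null-sequence, either $E$ or a single block or pair contains both $u_n$ and $u'_n$ for infinitely many $n$. In each case $u\sim u'$. By (Q2), the quotient $Z=T/{\sim}$ is compact and metrizable. Let $\pi:T\to Z$ be the quotient map.

\begin{claim}
$\pi[Y]$ is homeomorphic to $X$, and $Z$ is a continuum.
\end{claim}

\begin{proof}
The set $Y$ is a union of fibers of $h$, and these are also fibers of $\pi$. By (Q1), $h[Y]$ and $\pi[Y]$ are the same quotient of $Y$. Hence $\pi[Y]$ is connected by Claim 3, and it is dense in $Z$.
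\end{proof}

\begin{claim}
$Z$ is rational, and $\pi[Y]$ is rim-discrete.
\end{claim}

\begin{proof}
Let $O$ be an open neighborhood of a point $z\in Z$. As $\pi[E]\simeq\Delta$ is compact and zero-dimensional, we may shrink $O$ so that $O\cap\pi[E]$ is compact (possibly empty). Cover the compact set $\pi^{-1}[\{z\}\cup(O\cap\pi[E])]$ by finitely many open sets $D_w\times I\subseteq\pi^{-1}[O]$, where each $I$ has the form $(q,r)$, $[-\infty,q)$ or $(q,\infty]$ with $q,r\in\Q$. Let $V$ be their union. Then
$$\partial V\subseteq D\times\Q\qquad\text{and}\qquad V\cap E=\pi^{-1}[O]\cap E.$$
The set $W=Z\setminus\pi[T\setminus V]$ of all classes contained in $V$ is open, and $z\in W\subseteq O$.

Since $\overline W\subseteq\pi[\overline V]$, a class belonging to $\partial W$ meets both $\overline V$ and $T\setminus V$. If it is not a block, then it misses $\partial V$, so it has one point in $V$ and another outside $V$. It cannot lie in $E$, because $V\cap E$ is a union of classes. So it is a pair. Thus $\partial W$ consists of blocks and pairs, and is countable.

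The points of $\partial W\cap\pi[Y]$ are pairs with exactly one point in $V$. In any sequence of distinct such pairs the diameters tend to $0$, so a subsequence converges in $T$ to a point of $\partial V$. If the sequence has a limit in $Z$, that limit is therefore a block, and is not in $\pi[Y]$. Hence $\partial W\cap\pi[Y]$ is discrete. It contains the boundary of $W\cap\pi[Y]$ in $\pi[Y]$.
\end{proof}

Examples 1 and 2, together with Claims 4 and 5, prove the Theorem.

\section{Conclusion}

The Suslinian compactifications in \cite[Section 4]{lip} are quotients of $K$, whereas $Z$ is a quotient of $T$. The map $h$ glues together the entire vertical arcs over $a_w$ and $b_w$, but $X$ sees only one interior point of the resulting leg. The map $\pi$ makes just the identifications that $X$ sees, and shrinks the blocks, which $X$ avoids. Outside $E$ it has only countably many non-degenerate fibers, and this is why $Z$ is rational. As in \cite{lip}, planarity is asserted for the connected sets, and not for the rational continua which contain them.

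\end{document}
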